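# The Size and Distribution of the Small Eigenvalues of Redheffer's Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Redheffer's matrix $A_n$, whose determinant is the Mertens function, has two eigenvalues close to $\pm\sqrt n$. Let $R_n$ be the largest modulus of the other eigenvalues. Vaughan proved that the Riemann hypothesis implies $R_n=O(\log\log n)$. We show that this order is attained: unconditionally, $\limsup R_n/\log\log n\ge 2.684\ldots$, the reciprocal of the logarithm of the Ramanujan–Soldner constant. On the Riemann hypothesis the upper limit is at most twice this number, and $R_n=(\log\log n)^{1+o(1)}$ for almost all $n$.

We also show, unconditionally, that the eigenvalues of the matrices $A_n$ are dense in $\mathbb C$. Along a set containing $X^{1-o(1)}$ integers up to $X$, the nontrivial eigenvalues have an explicit limit distribution, determined by the values of the zeta function in the half-plane $\operatorname{Re}s>1$.

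**Contents**

1. Introduction
2. Preliminaries
3. The lower bound
4. The upper bound
5. Almost all $n$
6. The function $\Theta$
7. The limit distribution

## 1. Introduction

For $n\ge3$ let $A_n=\{a_{ij}\}_{1\le i,j\le n}$ be the matrix with entries
$$
a_{ij}=\begin{cases}1,& j=1\ \text{ or }\ i\mid j,\\ 0,&\text{otherwise}.\end{cases}
$$
Redheffer [R] observed that $\det A_n=\sum_{m\le n}\mu(m)$. Thus the Riemann hypothesis (RH) is equivalent to the estimate $\det A_n=O(n^{1/2+\varepsilon})$ for all $\varepsilon>0$. Our subject is the eigenvalues of $A_n$.

Put $N=[\log_2n]$. Exactly $N+1$ eigenvalues are different from $1$, and we call them *nontrivial*. Two of them are asymptotic to $\sqrt n$ and $-\sqrt n$, see [BFP] and [J]. The remaining ones are traditionally called *small*. We denote by $R_n$ the third largest modulus of an eigenvalue of $A_n$.

Barrett and Jarvis [BJ] conjectured, on numerical evidence, that the small eigenvalues lie in the unit disc. Vaughan [V1], [V2] proved that $R_n=O((\log n)^{2/5})$, and that $R_n=O(\log\log n)$ on RH. Cardon [C] later found by computation values of $n$ for which the conjecture fails. As far as we know, it has remained open whether $R_n$ is bounded.

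We prove in §3 that it is not, and that Vaughan's conditional estimate has the correct order. Let $\xi_0=0.3725\ldots$ be the positive zero of the increasing function
$$
\operatorname{Ei}(\xi)=\gamma+\log\xi+\int_0^\xi\frac{e^t-1}{t}\,dt ,
$$
so that $e^{\xi_0}$ is the Ramanujan–Soldner constant. Theorems 3.1 and 4.1 give
$$
\frac1{\xi_0}\le\limsup_{n\to\infty}\frac{R_n}{\log\log n}\le\frac2{\xi_0}.
$$
The left inequality is unconditional, and the right one assumes RH. Large values of $R_n$ are not exceptional. We show in §5 that on RH almost all $n$ satisfy $R_n\ge c\log\log n/\log\log\log n$. In particular, on RH the conjecture of Barrett and Jarvis fails for almost all $n$.

The position of the eigenvalues in the plane is governed by the following function.

**Definition.** For $\sigma>1$ let
$$
Z_\sigma=\Big\{\prod_p(1-z_pp^{-\sigma})^{-1}:\ |z_p|\le1\Big\}.
$$
For $\lambda\in\mathbb C\setminus\{1\}$ put $\Theta(\lambda)=\sup\big(\{1\}\cup\{\sigma>1:\lambda\in Z_\sigma\}\big)$.

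**Remark.** By Bohr's theory (see [T, Ch. XI]), for $\lambda\ne0,1$ the number $\Theta(\lambda)$ is the supremum of the real parts of the solutions of $\zeta(s)=\lambda$. We will not use this.

We study $\Theta$ in §6. In §7 we prove, with no hypothesis, that along a large set of integers $n$ the nontrivial eigenvalues are distributed according to the measure $\frac{\log2}{2\pi}\Delta\Theta$. Its support is the whole plane, and its mass outside the disc of radius $R$ is asymptotic to $(\log2)/R$. Hence every open set contains a positive proportion of the nontrivial eigenvalues of infinitely many of the matrices $A_n$.

We have not determined the exact constant in the upper limit above. Nor do we know whether the limit distribution holds for all, or almost all, $n$.

The reduction to a polynomial in §2 is known (see [BFP], [V1]), and §4 is a contour argument in the spirit of [V1], carried out with attention to the constant. The device of twisting by completely multiplicative functions is due to Bohr. It was used by Turán and Montgomery to locate zeros of partial sums of $\zeta$, see [M].

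Eigenvalues and zeros are counted with algebraic multiplicity. The letters $p,q$ denote primes. An integer is *$y$-smooth* if it has no prime factor greater than $y$. When $y$ is given, $m_1$ denotes the largest divisor of $m$ with no prime factor $\le y$. Constants may depend on parameters that have been fixed, but never on $n$ or $X$.

## 2. Preliminaries

### The characteristic polynomial

Let $c_k(m)$ be the number of ways of writing $m$ as an ordered product of $k$ integers greater than $1$. Here $c_0=e$, the unit for Dirichlet convolution. Put
$$
S_k(n)=\sum_{m\le n}c_k(m),\qquad f_w(m)=\sum_{k\ge0}c_k(m)w^k,\quad w\in\mathbb C .
$$
Then $f_w*g_w=e$, where $g_w(1)=1$ and $g_w(m)=-w$ for $m\ge2$. Define
$$
P_n(w)=-1+w\sum_{m=2}^nf_w(m)=-1+\sum_{k=1}^NS_k(n)w^{k+1}.\tag{2.1}
$$

Write $A_n=I+D+v\mathbf e_1^T$, where $D$ is the nilpotent matrix of strict divisibility and $v=(0,1,\dots,1)^T$. Since $(D^k)_{1m}=c_k(m)$, the formula for the determinant of a rank one perturbation gives
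$$
\det(\lambda I-A_n)=-(\lambda-1)^nP_n(w),\qquad \lambda=1+1/w .
$$
Thus the nontrivial eigenvalues are the numbers $1+1/w$ with $P_n(w)=0$. Throughout the paper $\lambda$ and $w$ are related in this way.

We also need the function $\tilde f_w=w\,\mathbf 1*f_w*f_w$. It satisfies
$$
f_w(mq)=\tilde f_w(m),\qquad q\nmid m.\tag{2.2}
$$
Indeed, the equation $(f_w*g_w)(mq)=0$ says that $f_w(\cdot\,q)*g_w=w\,\mathbf 1*f_w$ on the integers prime to $q$.

### The positive axis

**Lemma 2.1.** *We have*
$$
|P_n(w)+1|\le|w|^2n^{1+|w|},\qquad w\in\mathbb C.\tag{2.3}
$$
*If $r>0$ and $r\asymp1/\log\log n$, then $P_n(r)=n^{1+r+o(r)}$ as $n\to\infty$.*

**Proof.** The set $\{t\in[1,\infty)^k:t_1\cdots t_k\le x\}$ has volume
$$
V_k(x)=\frac1{(k-1)!}\int_1^x(\log t)^{k-1}dt .
$$
Comparison with unit cubes gives $2^kV_k(2^{-k}n)\le S_k(n)\le V_k(n)$. Hence
$$
\frac n2\,\frac{(\log n-(k+1)\log2)^{k-1}}{(k-1)!}\le S_k(n)\le n\,\frac{(\log n)^{k-1}}{(k-1)!},\tag{2.4}
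$$
the left inequality being valid for $n\ge2^{k+1}$. The right inequality gives (2.3). For the lower bound on $P_n(r)$, keep only the term $k=[r\log n]+1$ of the sum in (2.1) and use Stirling's formula. ∎

By (2.4), $|P_n(w)-(n-1)w^2|\le1+o(1)$ on the circle $|w|=2/\sqrt n$. So for large $n$ Rouché's theorem shows that $P_n$ has exactly two zeros $w_1,w_2$ inside this circle. Put $Q_n(w)=P_n(w)/((w-w_1)(w-w_2))$. For $|w|\ge4/\sqrt n$ we have
$$
Q_n(w)=w^{-2}P_n(w)\big(1+O(n^{-1/2}|w|^{-1})\big),\qquad |Q_n(w)|\le Cn^{1+|w|}.\tag{2.5}
$$
If $R_n\le R\le\frac12\sqrt n-1$, then $Q_n$ has no zeros in $|w|<1/(R+1)$. Conversely, if $Q_n$ has no zeros in $|w|\le r$, then $R_n\le1+1/r$.

### Euler products

Put $\zeta_y(s)=\prod_{p\le y}(1-p^{-s})^{-1}$. Suppose that $y\to\infty$ and $(1-\beta)\log y\to\xi\in(0,\infty)$. By Mertens' theorems and partial summation, $\zeta_y(1)\sim e^\gamma\log y$ and $\sum_{p\le y}(p^{-\beta}-p^{-1})\to\int_0^\xi(e^t-1)\,dt/t$. Therefore
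$$
(1-\beta)\,\zeta_y(\beta)\to e^{\operatorname{Ei}(\xi)}.\tag{2.6}
$$

**Lemma 2.2.** *Let $\beta\to1$ and $\zeta_y(\beta)\to\infty$, where $y=\infty$ is allowed if $\beta>1$. Suppose that either $\lambda\ne0$ is fixed, or $\zeta_y(\beta)/|\lambda|$ tends to a finite limit greater than $1$. Then eventually there is a $z$ with $|z|<1$ such that*
$$
\prod_{p\le y}(1-zp^{-\beta})^{-1}=\lambda .
$$

**Proof.** Let $L(z)=-\sum_{p\le y}\log(1-zp^{-\beta})$ and $H=\sum_{p\le y}p^{-\beta}$. Then $H\to\infty$, and $L'(z)=H+O(1)$ for $|z|\le3/2$.

If $\lambda$ is fixed, note that $L(v/H)=v+O(1/H)$ for bounded $v$, and apply Rouché's theorem near $v=\log\lambda$.

In the second case $v_0=L(1)-\log\lambda$ is bounded, and $\operatorname{Re}v_0\ge c>0$. For $|v-v_0|\le c/2$ we have
$$
L(1-v/H)-\log\lambda=v_0-v+O(1/H).
$$
So the left side vanishes at some point $v$ of this disc. Finally, $|1-v/H|^2\le1-c/H+O(H^{-2})<1$. ∎

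### Smooth numbers

The next lemma turns a value of a finite Euler product into a large value of $f_w$.

**Lemma 2.3.** *Let $w\ne0$ and $0<\kappa<\beta$. Suppose that*
$$
\prod_{p\le y}(1-z_pp^{-\beta})^{-1}=1+1/w,\qquad|z_p|\le1 .
$$
*Then, with the maxima taken over $y$-smooth $m\le X$:*

(i) $\displaystyle\max|f_w(m)|\ge\frac{X^{\beta-\kappa}}{\max(1,|w|)\,\zeta_y(\kappa)^3}$ *for $X\ge1$;*

(ii) $\max|\tilde f_w(m)|\ge cX^{\beta-\kappa}$ *for large $X$, if $w,y,\beta,\kappa$ are fixed.*

**Proof.** All sums below are over $y$-smooth integers. Let $\chi$ be completely multiplicative with $\chi(p)=z_p$. By hypothesis, $\sum g_w(b)\chi(b)b^{-\beta}=0$.

Let $(h,G)$ be $(f_w,g_w)$ in case (i) and $(\tilde f_w,g_w*g_w)$ in case (ii). In both cases $\sum G(b)\chi(b)b^{-\beta}=0$. Moreover, $|G(b)|\le Bd(b)$, where $d$ is the divisor function and $B$ is $\max(1,|w|)$ or its square, respectively.

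Multiply the vanishing series by $\sum_{a\le X}h(a)\chi(a)a^{-\beta}$. We obtain
$$
\Big|\sum_{m\le X}\frac{(h*G)(m)\chi(m)}{m^\beta}\Big|
\le\sum_{a\le X<ab}\frac{|h(a)G(b)|}{(ab)^\beta}
\le BX^{\kappa-\beta}\zeta_y(\kappa)^3\max_{a\le X}|h(a)| .
$$
In case (i) we have $h*G=e$, and the left side equals $1$. In case (ii) we have $h*G=w\mathbf 1$, and the left side tends to $|w+1|$. This is not zero, since a finite Euler product does not vanish. ∎

## 3. The lower bound

**Theorem 3.1.** *Let $\varepsilon>0$. For every sufficiently large $X$ there is an $n\in[X^{1-2/\log\log X},X]$ such that*
$$
R_n\ge\Big(\frac1{\xi_0}-\varepsilon\Big)\log\log n .
$$

We need a lemma. It shows that, in the absence of zeros, the size of $P_n$ on the positive axis determines its size on the negative axis.

**Lemma 3.2.** *Fix $0<\xi<\xi'$. Let $n\to\infty$ and $\ell\sim\log\log n$, and suppose that $Q_n$ has no zeros in $|w|<\xi'/\ell$. Then $|P_n(-r)|=n^{1-r+o(r)}$ for $r=\xi/\ell$.*

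**Proof.** The functions
$$
v_n(z)=\frac{\ell}{\log n}\log\frac{|Q_n(z/\ell)|}{n}
$$
are harmonic in $|z|<\xi'$. By (2.5) and the maximum principle, $v_n\le\xi'+o(1)$ there. By (2.5) and Lemma 2.1, $v_n(z)\to z$ for real $z\in(0,\xi')$.

Harnack's inequality now shows that the $v_n$ form a normal family. Every limit function is real analytic on $(-\xi',\xi')$ and equals $z$ on $(0,\xi')$. Hence $v_n(-\xi)\to-\xi$, and it remains to use (2.5) once more. ∎

**Proof of Theorem 3.1.** Fix $\xi_0<\xi_1<\xi<\xi'<1/2$, and put
$$
\ell=\log\log X,\qquad r=\xi/\ell,\qquad w=-r .
$$
Suppose that, for arbitrarily large $X$, we have $R_n\le\ell/\xi'-1$ for all $n\in[X^{1-2/\ell},X]$. Since $\xi'$ may be taken arbitrarily close to $\xi_0$, it suffices to derive a contradiction.

We claim that
$$
\max_{m\le X}|f_w(m)|\le X^{1-r+o(r)}.\tag{3.1}
$$
For $m\ge X^{1-2/\ell}+1$ this follows from Lemma 3.2, because $wf_w(m)=P_m(w)-P_{m-1}(w)$. For smaller $m\ge2$, (2.3) gives $|f_w(m)|\le f_r(m)\le m^{1+r}$, and $(1-2/\ell)(1+r)\le1-r$. This proves (3.1).

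Now let
$$
y=\frac{\log X}{\ell^3},\qquad\beta=1-\frac{\xi_1}\ell,\qquad\kappa=\frac{\xi-\xi_1}{2\ell}.
$$
Here $\lambda=1-1/r$, and (2.6) gives
$$
\zeta_y(\beta)/|\lambda|\to(\xi/\xi_1)\,e^{\operatorname{Ei}(\xi_1)}>1 .
$$
By Lemma 2.2, the hypothesis of Lemma 2.3 holds for large $X$. Furthermore,
$$
\log\zeta_y(\kappa)\le y\log\frac1{1-2^{-\kappa}}=O(y\log\ell)=o(r\log X).
$$
So Lemma 2.3 (i) yields
$$
\max_{m\le X}|f_w(m)|\ge X^{\beta-\kappa+o(r)}=X^{1-r+\kappa+o(r)}.
$$
Since $\kappa\asymp r$, this contradicts (3.1). ∎

## 4. The upper bound

**Theorem 4.1.** *Assume RH. Then $R_n\le(2/\xi_0+o(1))\log\log n$.*

We use RH only through Littlewood's approximation of $\log\zeta$, in the following form [GS, Lemma 1]. If $3/4\le\sigma\le1$, $y$ is large and $|t|\ge y+3$, then
$$
\log\zeta(\sigma+it)=\sum_{2\le m\le y}\frac{\Lambda(m)}{m^{\sigma+it}\log m}+O\big(y^{1/2-\sigma}(\log y)^2\log|t|\big).
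$$
Consequently, for each fixed $b>2$,
$$
|\zeta(\sigma+it)|\le(1+o(1))\,\zeta_{(\log|t|)^b}(\sigma)\quad\text{as }|t|\to\infty,\tag{4.1}
$$
uniformly for $1-1/\log\log|t|\le\sigma\le1$.

For small $w$ let $\rho(w)=1+w+O(w^2)$ be the solution of $1/(\zeta(\rho)-1)=w$ near $1$. Put $c(w)=-1/(w^2\rho\,\zeta'(\rho))$. Both functions are holomorphic near $0$, and $c(0)=1$.

**Lemma 4.2.** *Assume RH, and fix $0<\xi<\xi_0/2$. There is an $\eta>0$ such that, with $\ell=\log\log n$,*
$$
P_n(w)+1=w^2c(w)\,n^{\rho(w)}\big(1+O(n^{-\eta/\ell})\big),\qquad|w|\le\xi/\ell .
$$

**Proof.** Choose $\xi_1>\xi$ and $b>2$ with $b\xi_1<\xi_0$. Put $\beta=1-\xi_1/\ell$ and $x=n+1/2$.

The mean square of $\zeta$ is uniformly bounded on the lines $\operatorname{Re}s=\sigma$, $3/5\le\sigma\le3$ (see [T, Ch. VII]). By the sub-mean value property of $|\zeta|^2$, there is a $T\in[x^3,2x^3]$ such that $|\zeta(\sigma\pm iT)|\le C$ for $3/4\le\sigma\le2$.

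We claim that
$$
|\zeta(\beta+it)-1|\le B:=(1+o(1))\,\ell/\xi_1,\qquad|t|\le T .
$$
For $|t|\le t_0$ this follows from $\zeta(s)=1/(s-1)+O(1)$. For $t_0\le|t|\le T$, with $t_0$ a large constant, it follows from (4.1) and (2.6). Indeed,
$$
(1-\beta)\,\zeta_{(\log T)^b}(\beta)\to e^{\operatorname{Ei}(b\xi_1)}<1 .
$$

We have $\sum c_k(m)m^{-s}=(\zeta(s)-1)^k$. Apply Perron's formula on the segment $[2-iT,2+iT]$, where the truncation error is $O(x^3/T)=O(1)$, and move the contour to $\operatorname{Re}s=\beta$. Uniformly in $k\ge1$,
$$
S_k(n)=\operatorname*{Res}_{s=1}\frac{(\zeta(s)-1)^kx^s}{s}+O(B^kx^\beta\log x).
$$

Multiply by $w^{k+1}$ and sum over $k$. Since $|w|B\le\xi/\xi_1+o(1)$, the errors add up to $O(|w|^2x^\beta\log^2x)$. The residues add up to
$$
\frac w{2\pi i}\oint\frac{x^s\,ds}{s\,(1-w(\zeta(s)-1))}=w^2c(w)\,x^{\rho(w)},
$$
where the integral is over a fixed small circle about $1$. Finally, $\operatorname{Re}\rho(w)-\beta\ge(\xi_1-\xi+o(1))/\ell$, and $x^{\rho}=n^\rho(1+O(1/n))$. ∎

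**Proof of Theorem 4.1.** Let $2/\sqrt n\le|w|\le\xi/\ell$. By Lemma 4.2,
$$
|P_n(w)+1|\ge(1+o(1))\,|w|^2n^{1-2|w|}.
$$
The logarithm of $t^2n^{1-2t}$ is concave in $t$, so the right side is smallest, up to the factor $1+o(1)$, at an endpoint of the range. There it is at least $4+o(1)$. Hence $Q_n$ has no zeros in $|w|\le\xi/\ell$, and $R_n\le1+\ell/\xi$. Let $\xi\to\xi_0/2$. ∎

**Remark.** The factor $2$ comes only from the condition $b>2$ in (4.1). If (4.1) holds for all $b>1$, as the conjectured maximal order of $|\zeta(1+it)|$ suggests (see [GS]), then the same proof and Theorem 3.1 give $\limsup R_n/\log\log n=1/\xi_0$.

## 5. Almost all $n$

**Theorem 5.1.** *Assume RH. For all $n$ outside a set of density zero,*
$$
R_n\ge\frac{\log\log n}{33\log\log\log n}.
$$

The idea is that, when there are no zeros, $P_n(r)$ has to follow a smooth function of $n$ very closely. On the other hand, almost all of its growth takes place at a sparse set of integers.

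**Proof.** Put
$$
\ell=\log\log X,\qquad r=\frac{8\log\ell}{\ell},\qquad a=\ell^{-2},\qquad\delta=X^{-\ell^{-3/2}}.
$$
Let $E$ be the set of $n\in[X,2X]$ such that $Q_n$ has no zeros in $|w|<4r$. It suffices to prove that $|E|=o(X)$.

*Step 1. If $n\in E$, then*
$$
P_n(r)=r^2c(r)\,n^{\rho(r)}(1+O(\delta)).\tag{5.1}
$$
The function $U(w)=Q_n(w)/(c(w)n^{\rho(w)})$ is holomorphic and has no zeros in $|w|<4r$. By Lemma 4.2 and (2.5), $U=1+O(X^{-\eta/\ell})$ on the circle $|w|=1/(10\ell)$, and hence inside it. Take the branch of $\log U$ that is small there.

By (2.5), $\operatorname{Re}\log U\le C\log X$ in $|w|<4r$. The Borel–Carathéodory theorem gives $|\log U|\le C\log X$ in $|w|\le3r$. By the three circles theorem,
$$
|\log U(r)|\le CX^{-\vartheta\eta/\ell}\log X,\qquad\vartheta=\frac{\log3}{\log(240\log\ell)} .
$$
The right side is $O(\delta)$, and (5.1) follows from (2.5).

*Step 2. Let $y=(\log X)/\ell^3$ and $\mathcal H=\{m\le2X:m_1\le X^a\}$. Then*
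$$
|\mathcal H|\le X^{3a},\qquad\sum_{m\le2X,\ m\notin\mathcal H}f_r(m)\le Ca^{-1}X^{\rho(r)-ar/4}.\tag{5.2}
$$
The number of $y$-smooth integers up to $2X$ is at most $(2X)^a\zeta_y(a)$. Since $\log\zeta_y(a)=O(y\log\ell)=o(a\log X)$, the first inequality follows.

For the second, let $s=\rho(r)+ar/4$ and $Z=\sum_mm^{-s}m_1^{r/2}$. The derivative of $1/(\zeta(s)-1)$ at $s=1$ equals $1$. Therefore
$$
r(\zeta(s)-1)=1-(1+o(1))\,a/4 .
$$
Next, $s-r/2\ge1+r/3$, and Chebyshev's estimate gives
$$
\sum_{p>y}p^{-1-r/3}=O(y^{-r/3})=O(\ell^{-8/3+o(1)})=o(a).
$$
Hence $Z\le\zeta(s)(1+o(a))$, and $r(Z-1)\le1-a/5$. The function $m^{-s}m_1^{r/2}$ is completely multiplicative, so
$$
\sum_mf_r(m)\,m^{-s}m_1^{r/2}=\sum_{k\ge0}r^k(Z-1)^k\le5/a .
$$
This implies the second inequality in (5.2).

*Step 3.* Split $[X,2X]$ into at most $X^{3a}+1$ intervals, none of which contains a point of $\mathcal H$ except possibly as its left endpoint. Let $n\le n'$ be the first and last points of $E$ in one of them. By (5.1) and (2.1),
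$$
\frac{n'-n}X\le C\delta+\frac C{rX^{\rho(r)}}\sum_{n<m\le n'}f_r(m).
$$
No $m$ in this sum belongs to $\mathcal H$. Adding over the intervals and using (5.2), we find
$$
|E|/X\le CX^{3a}\delta+C(ar)^{-1}X^{-ar/4}\to0.\qquad∎
$$

## 6. The function $\Theta$

From now on no hypothesis is assumed. The sets $Z_\sigma$ are compact and decrease as $\sigma$ increases. They lie in the discs $|\lambda-1|\le\zeta(\sigma)-1$, so $\Theta$ is finite. It is convenient to put
$$
u(w)=\Theta(1+1/w),\qquad u(0)=1 .
$$

**Lemma 6.1.** *The function $u$ has the following properties:*

(i) *$u(w)>1$ for $w\ne0,-1$;*

(ii) *$u$ is continuous on $\mathbb C$;*

(iii) *$u(w)\ge\log_2|1+w|$;*

(iv) *$u(w)=1+|w|+o(|w|)$ as $w\to0$;*

(v) *$u$ is not harmonic on any nonempty open set.*

**Proof.** Statement (i) follows from Lemma 2.2 with $y=\infty$ and $\lambda$ fixed.

The complement of $Z_\sigma$ in the Riemann sphere is open, so $u$ is upper semicontinuous. If $1<\sigma'<\sigma$, then varying $z_2$ shows that $Z_\sigma$ lies in the interior of $Z_{\sigma'}$. This gives lower semicontinuity and proves (ii).

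In (iii) we may assume that $|1+w|>2$. Take $z_22^{-\sigma}=1/(1+w)$ and $z_p=0$ for $p>2$.

The upper estimate in (iv) follows from $|\lambda-1|\le\zeta(\sigma)-1$ for $\lambda\in Z_\sigma$. The lower one follows from Lemma 2.2 with $y=\infty$ and $\beta=1+(1-\varepsilon)|w|$.

To prove (v), suppose that $\Theta$ is harmonic near a point $\lambda_0\ne0,1$. Put $s_0=\Theta(\lambda_0)>1$. By compactness, $\lambda_0=\phi(s_0)$ for some function
$$
\phi(s)=\prod_p(1-z_pp^{-s})^{-1},\qquad|z_p|\le1 .
$$
Near $s_0$ the function $\Theta(\phi(s))-\operatorname{Re}s$ is harmonic and nonnegative, and it vanishes at $s_0$. So it vanishes identically. Thus, for $s$ near $s_0$, no small increase of $\operatorname{Re}s$ can be compensated by a change of the $z_p$ that preserves the value $\phi(s)$.

It follows first that $|z_p|=1$ for all $p$. Next, the derivatives of $\log\phi(s)$ with respect to $\arg z_2$ and $\arg z_3$ are
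$$
\frac{iz_2}{2^s-z_2}\qquad\text{and}\qquad\frac{iz_3}{3^s-z_3}.
$$
By the implicit function theorem, they must be linearly dependent over $\mathbb R$. Their ratio is then real on an open set, and hence constant. This is absurd, as one sees by letting $s\to+\infty$. ∎

## 7. The limit distribution

Let $\nu_n$ be the normalized counting measure of the $N+1$ nontrivial eigenvalues of $A_n$.

**Theorem 7.1.** *The function $\Theta$ is subharmonic in $\mathbb C\setminus\{1\}$, and*
$$
\nu=\frac{\log2}{2\pi}\,\Delta\Theta
$$
*is a probability measure on this set. It charges every nonempty open set, and $\nu\{|\lambda|>R\}\sim(\log2)/R$ as $R\to\infty$.*

*There is a set $\mathcal N$ of positive integers with $|\mathcal N\cap[1,X]|=X^{1-o(1)}$ such that $\nu_n\to\nu$ weakly as $n\to\infty$ in $\mathcal N$.*

We need two lemmata. The first is a weighted form of Wiener's lemma for Dirichlet series, cf. [HW].

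**Lemma 7.2.** *Let $w\ne0,-1$, $\sigma>u(w)$ and $0\le b<u(w)-1$. If $y$ is sufficiently large, then*
$$
\sum_m\big(|f_w(m)|+|\tilde f_w(m)|\big)\,m^{-\sigma}m_1^b<\infty .
$$

**Proof.** The weight $\omega(m)=m^{-\sigma}m_1^b$ is completely multiplicative and summable. The arithmetic functions $h$ with $\sum|h(m)|\omega(m)<\infty$ form a commutative Banach algebra under convolution. This algebra contains $\mathbf 1$ and $g_w$.

Its characters are the maps $h\mapsto\sum h(m)\chi(m)\omega(m)$, with $\chi$ completely multiplicative and $|\chi|\le1$. The value of such a character at $g_w$ is
$$
w\Big(\lambda-\prod_p(1-\chi(p)\omega(p))^{-1}\Big).
$$
As $y\to\infty$, the distance from the product to $Z_\sigma$ tends to $0$ uniformly in $\chi$. Since $\lambda\notin Z_\sigma$, the element $g_w$ is invertible for large $y$. Hence $f_w$ belongs to the algebra, and so does $\tilde f_w$. ∎

In particular,
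$$
\limsup_{n\to\infty}\frac{\log|P_n(w)|}{\log n}\le u(w),\qquad w\ne0,-1.\tag{7.1}
$$

The main difficulty is to obtain the opposite inequality for many $w$ and the same $n$. We do this by finding isolated large jumps of $P_n(w)$ in every short interval.

We use two classical results. The first is Ingham's theorem [I]: for fixed $c>0$ and large $x$, the interval $[x,x+cx^{3/4}]$ contains $\gg x^{3/4}/\log x$ primes.

The second is Ridout's theorem [Ri], see also [BG, Chs. 6, 7]. For fixed $y$ and $\varepsilon>0$, only finitely many pairs of distinct coprime positive integers $m,v$ satisfy
$$
|m-v|\,v\prod_{p\le y}|mv|_p\le\max(m,v)^{-\varepsilon}.
$$
If $v$ is $y$-smooth, the left side equals $|m-v|\,m_1/m$. After cancelling common factors, we obtain
$$
|m/v-1|\ge c\,v^{-\varepsilon}/m_1\quad\text{whenever } v\text{ is }y\text{-smooth and }m\ne v.\tag{7.2}
$$

**Lemma 7.3.** *Let $w\ne0,-1$ and $\eta>0$. There is a $\delta>0$ with the following property. For large $X$, every interval $J\subset[X,2X]$ of length at least $X^{1-\delta}$ contains an interval of length $X^{1-\eta}$ on which $|P_n(w)|\ge X^{u(w)-\eta}$.*

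**Proof.** Put $\theta=u(w)>1$ and $b=(\theta-1)/2$. Let $\alpha>0$ be small, and put
$$
a=4\theta\alpha/b,\qquad\varepsilon=\delta=\alpha/4 .
$$
Note that $a>8\alpha$. We take $\alpha$ so small that $3a<\min(\eta,1)$, $3\theta\alpha<\eta$ and $\theta-\varepsilon>1$.

*Step 1. The choice of $y$.* Let $\beta=\theta-\varepsilon$. Since $\lambda\in Z_{\theta-\varepsilon/2}$, we can write $\lambda=\prod_p(1-z_pp^{-\beta})^{-1}$ with $|z_p|\le1$ and $|z_2|<1$. For large $y$ we may discard the factors with $p>y$ and restore the value $\lambda$ by changing $z_2$.

Fix such a $y$, large enough for Lemma 7.2 to hold with $\sigma=\theta+\varepsilon$. Call an integer $m\le2X$ *heavy* if $m_1\le X^a$. By Lemma 7.2,
$$
\sum_{m\le2X,\ m\text{ not heavy}}|f_w(m)|\le CX^{\theta+\varepsilon-ab}\le X^{\theta-3\theta\alpha}.\tag{7.3}
$$

*Step 2. A large jump.* Put $Y=X^{1-\alpha}$. By Lemma 2.3 (ii), there is a $y$-smooth $v\le Y$ such that
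$$
|\tilde f_w(v)|\ge Y^{\theta-3\varepsilon}\ge X^{\theta-2\theta\alpha}.\tag{7.4}
$$
By Lemma 7.2, $|\tilde f_w(v)|\le Cv^{\theta+\varepsilon}$, and hence $v\ge Y^{1-4\varepsilon}$. So $Q=X/v$ lies in $[X^\alpha,X^{2\alpha}]$.

Consider the primes $q$ for which $vq$ belongs to the middle third of $J$. They lie in a subinterval of $[Q,2Q]$ of length at least $Q^{3/4}/3$. By Ingham's theorem there are $\gg Q^{3/4}/\log Q$ of them. For each of them $f_w(vq)=\tilde f_w(v)$, by (2.2).

*Step 3. Isolating the jump.* Put $H=X^{1-3a}$. We claim that for one of these primes no heavy $m\ne vq$ satisfies $|m-vq|\le H$. Suppose that $m$ is such an integer. Then $m\in J$.

If $q\mid m$, then $0<|(m/q)/v-1|\le X^{-3a}$, while $(m/q)_1\le X^a$. For large $X$ this contradicts (7.2), applied with exponent $a$.

If $q\nmid m$, write $m=m_0m_1$. Then $m_0\ge X^{1-a}$, and
$$
\Big|\frac{m_1}q-\frac v{m_0}\Big|\le\frac H{qm_0}\le\frac{X^{-2a}}Q .
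$$
Two reduced fractions with different prime denominators not exceeding $2Q$ differ by at least $1/(4Q^2)$. This is greater than $2X^{-2a}/Q$. So each $y$-smooth $m_0$ excludes at most one prime $q$. There are only $O((\log X)^y)$ such $m_0\le2X$, and the claim follows.

*Step 4.* Take $q$ as in Step 3. If $vq-H\le n<vq\le n'\le vq+H$, then by (2.1) and (7.3),
$$
P_{n'}(w)-P_n(w)=w\tilde f_w(v)+O(X^{\theta-3\theta\alpha}).
$$
By (7.4), the inequality $|P_n(w)|\ge X^{\theta-3\theta\alpha}$ must hold throughout at least one of the intervals $[vq-H,vq)$ and $[vq,vq+H]$. Both lie in $J$, and $H\ge X^{1-\eta}$. ∎

**Proof of Theorem 7.1.** Let $\{w^{(j)}\}_{j\ge1}$ be a dense sequence in $\mathbb C\setminus\{0,-1\}$. Fix $k$ and $\eta>0$. Put $\eta_k=\eta$ and, going downwards, $\eta_{j-1}=\min(\eta,\delta_j)$. Here $\delta_j$ is the number that Lemma 7.3 associates with $w^{(j)}$ and $\eta_j$.

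Apply that lemma successively to $w^{(1)},\dots,w^{(k)}$, each time inside the interval produced at the previous step. For large $X$ we obtain a subinterval of $[X,2X]$ of length $X^{1-\eta}$ on which
$$
|P_n(w^{(j)})|\ge X^{u(w^{(j)})-\eta},\qquad1\le j\le k .
$$
Let $X$ run over the powers of $2$, and let $k\to\infty$ and $\eta\to0$ sufficiently slowly. The union of the resulting intervals gives a set $\mathcal N$ with $|\mathcal N\cap[1,X]|=X^{1-o(1)}$. Along $\mathcal N$ the subharmonic functions $u_n=\log|P_n|/\log n$ satisfy
$$
\liminf u_n(w^{(j)})\ge u(w^{(j)}),\qquad j\ge1.\tag{7.5}
$$

By (2.3), the $u_n$ are locally uniformly bounded above. By (7.5), no subsequence along $\mathcal N$ tends to $-\infty$ locally uniformly. We can therefore apply the compactness theorem for subharmonic functions [H, Theorem 4.1.9]. Every subsequence has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $V$, and along it $\limsup u_n\le V$ everywhere, with equality almost everywhere.

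By (7.1), $V\le u$ almost everywhere. By (7.5), $V\ge u$ on a dense set. Since $V$ is upper semicontinuous and $u$ is continuous, $V\ge u$ everywhere. Thus $V=u$ almost everywhere, and hence everywhere, by the sub-mean value property. So $u$ is subharmonic, and $u_n\to u$ in $L^1_{\rm loc}$ along $\mathcal N$.

Take Laplacians, and recall that $N+1\sim\log n/\log2$. The normalized zero counting measures of $P_n$ converge vaguely to
$$
\tau=\frac{\log2}{2\pi}\,\Delta u .
$$
In particular, $\tau(\mathbb C)\le1$.

Let $M(t)$ be the mean of $u$ over the circle $|w|=t$. It is a convex function of $\log t$, and its left derivative with respect to $\log t$ is $\tau\{|w|<t\}/\log2$. By Lemma 6.1 (iii), $M(t)\ge\log_2t$. Hence $\tau(\mathbb C)=1$, and the convergence is weak. By Lemma 6.1 (iv), $M(t)=1+t+o(t)$ as $t\to0$. Convexity then gives $\tau\{|w|<t\}\sim t\log2$; in particular, $\tau$ has no atom at $0$. By Lemma 6.1 (v), $\tau$ charges every nonempty open set.

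The conformal map $w\mapsto1+1/w$ takes the normalized zero counting measure of $P_n$ to $\nu_n$, and it takes $\tau$ to $\nu$. All the assertions follow. ∎

**Corollary 7.4.** *For every nonempty open set $\Omega\subset\mathbb C$ there is a $c_\Omega>0$ such that $A_n$ has at least $c_\Omega\log n$ nontrivial eigenvalues in $\Omega$ for all large $n\in\mathcal N$. In particular, the eigenvalues of the matrices $A_n$ are dense in $\mathbb C$.* ∎
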